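\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\cal R}}
\newcommand{\I}{{\cal I}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\title{Meromorphic Solutions of the One-Dimensional Quintic Complex
Ginzburg-Landau Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The solutions of the quintic complex Ginzburg-Landau equation with a
meromorphic intensity $|A|^2$ have so far been classified under the assumption
that they propagate uniformly. We remove this assumption. For an open set of
coefficients of full measure, every solution whose intensity is meromorphic in
$(x,t)$ is a uniformly propagating wave. No Ansatz, growth condition or boundary
condition is imposed. Together with the known classification of such waves, this
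shows that, generically, the pulses and fronts of van Saarloos and Hohenberg and
the sources and sinks of Marcq, Chat\'e and Conte are the only families of
solutions of the partial differential equation with a nonconstant meromorphic
intensity.
\end{abstract}

\section{Introduction}

Much of the dynamics of extended dissipative systems is organized by localized
objects which move, oscillate and collide \cite{ak}. For integrable equations
such events are described by explicit formulas, such as multi-solitons, breathers
and finite-gap solutions, which are meromorphic in space and time. For
nonintegrable equations, formulas are mostly known for a single object in uniform
motion. It is natural to ask whether this restriction comes from the equations or
from the methods used to solve them.

We study this question for the quintic complex Ginzburg-Landau (CGL) equation,
written in the notation of \cite{vsh,mcc}:
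\begin{equation}
\label{cgl5}
A_t=\varepsilon A+(b_1+ic_1)A_{xx}-(b_3-ic_3)|A|^2A-(b_5-ic_5)|A|^4A .
\end{equation}
All seven coefficients are real. A solution is \emph{uniformly propagating} if
\begin{equation}
\label{tw}
A(x,t)=e^{-i\omega t}\hat A(\xi),\qquad \xi=x-vt,
\end{equation}
with $v$ and $\omega$ real. Van Saarloos and Hohenberg \cite{vsh} found exact
pulses and fronts of this form. Marcq, Chat\'e and Conte \cite{mcc} recovered
them, and obtained sources and sinks, from an Ansatz modeled on the movable
singularities of the equation. In that Ansatz $A$ is multivalued, but the
intensity $|A|^2$ has only poles. Further solutions were given in
\cite{aas,vernov,cn,cmnw22}.

Conte and Ng \cite{cn}, refining a method of Eremenko \cite{erem}, proved that if
the intensity of a wave (\ref{tw}) is meromorphic, then it is an elliptic
function or a degeneration of one. Conte, Musette, Ng and Wu \cite{cmnw} then
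listed all such waves. To our knowledge this is the most complete published
result, and it concerns only the ordinary differential equation (ODE) for
$\hat A$. The underlying argument uses the fact that this ODE has finitely many
Laurent series. For the partial differential equation (PDE), the series contain
two arbitrary functions of time, and the argument does not apply. The distinction
matters: the cubic CGL equation with $c_1=0$ has an exact solution, due to Nozaki
and Bekki \cite{nb}, in which two fronts collide and the intensity is meromorphic.

\medskip
Our aim is to pass from the ODE to the PDE. We assume throughout that
$b_1b_5c_1\I\neq0$, where
\[
\R=b_1b_5-c_1c_5,\qquad \I=b_1c_5+c_1b_5 ,
\]
and we set $\beta=(\beta_1,\beta_5)=(c_1/b_1,\,c_5/b_5)$. The leading-order
exponents of $A$ are $-\frac12+i\alpha$ \cite{mcc}, where $\alpha$ is one of the
two real roots $\alpha_1,\alpha_2$ of
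\[
\alpha^2+2\,\frac{\R}{\I}\,\alpha-\frac34=0,\qquad
\frac{\R}{\I}=\frac{1-\beta_1\beta_5}{\beta_1+\beta_5}.
\]
We call $\beta$ \emph{generic} if $\alpha_1/\alpha_2$ is irrational and $\beta_1$
is transcendental over $\mathbb{Q}(\R/\I)$. Every algebraically independent pair
$(\beta_1,\beta_5)$ is generic. The other pairs lie on countably many algebraic
curves.

\begin{theorem}
There is an open set $\Omega\subset\mathbb{R}^2$, containing every generic pair
and hence of full measure, with the following property. Let $\beta\in\Omega$, and
let $\varepsilon,b_3,c_3$ be arbitrary. If $A$ is a real-analytic solution of
Eq.~(\ref{cgl5}) on an open rectangle of the $(x,t)$ plane, and $|A|^2$ extends
to a meromorphic function on $\C^2$, then $A$ is uniformly propagating.
\end{theorem}

The pulses, sources and sinks of \cite{mcc} each require one relation involving
$\varepsilon,b_3,c_3$. Since these three coefficients are unrestricted, the
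theorem covers equations which possess such solutions.

The proof follows the poles of $|A|^2$ in the complex $x$ plane. A rescaling
argument bounds their velocities as long as they do not collide, and an algebraic
argument excludes collisions. The velocities are then bounded entire functions of
time, and so are constant. Section 2 sets up the tools, and Section 3 carries out
these steps. Solutions without moving poles are treated in the Appendix.

\section{Methodology}

\subsection{The complexified equation}

Rescaling $t$, we take $b_1=1$. Choose $\nu$ with $\nu^2=i\I/(2+2\beta_1^2)$, and
put
\[
B=\nu A^*,\quad M=AB,\quad \zeta=-i\beta_1,\quad h=-2i\,\frac{\R}{\I},\quad
p=\frac1{1-\zeta},\quad q=\frac1{1+\zeta}.
\]
Eq.~(\ref{cgl5}) and its conjugate become
\begin{equation}
\label{sys}
\begin{aligned}
pA_t&=A_{xx}-P(M)A, &\qquad P(M)&=(h-2)M^2+P_1M+P_0,\\
qB_t&=B_{xx}-Q(M)B, &\qquad Q(M)&=(h+2)M^2+Q_1M+Q_0 .
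\end{aligned}
\end{equation}
From now on $x$ and $t$ are complex, and $P_0,P_1,Q_0,Q_1$ may be any complex
numbers. We measure them by
\[
\ell=|P_1|+|Q_1|+|P_0|^{1/2}+|Q_0|^{1/2}.
\]
The change of variables $(x,t,M)\to(kx,k^2t,M/k)$ preserves $\beta$ and divides
$\ell$ by $|k|$. We call the system with $\ell=0$ \emph{pure}.

We suppose $M\not\equiv0$. The logarithmic derivatives $u=A_x/A$, $w=B_x/B$,
$U=A_t/A$, $W=B_t/B$ satisfy
\begin{equation}
\label{log}
pU=u_x+u^2-P(M),\qquad qW=w_x+w^2-Q(M),\qquad U_x=u_t ,
\end{equation}
together with $u+w=M_x/M$ and $U+W=M_t/M$. Eliminating $w,U,W$ gives
\begin{equation}
\label{ric}
u^2-\zeta u_x-(1+\zeta)\frac{M_x}{M}\,u
=\gamma^2M^2+\Pi_1M+\Pi_0+\frac{M_t-(1+\zeta)M_{xx}}{2M},
\end{equation}
where $\Pi_0,\Pi_1$ are constants and
\[
\gamma^2=h+2\zeta=-2i\,\frac{1+\beta_1^2}{\beta_1+\beta_5}\neq0 .
\]

Let $\F$ be the algebraic closure of $\mathbb{Q}(h)$ in $\C$. We shall use two
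consequences of genericity:
\begin{itemize}
\item[(G1)] a nonempty sum of terms equal to $\alpha_1$ or $\alpha_2$ never
vanishes;
\item[(G2)] neither $\zeta$ nor $\gamma$ belongs to $\F$.
\end{itemize}

\subsection{Painlev\'e analysis of the PDE}

We say that a solution has a \emph{regular pole} at a point if, near that point,
\begin{equation}
\label{pole}
A=a(t)\,\chi^{s}e^{f},\qquad B=\frac{r}{a(t)}\,\chi^{\tilde s}e^{g},\qquad
\chi=x-X(t).
\end{equation}
Here $X$, $a$, $f(\chi,t)$ and $g(\chi,t)$ are holomorphic, $a$ does not vanish,
$f=g=0$ for $\chi=0$, and
\begin{equation}
\label{lead}
r^4-hr^2+\tfrac34=0,\qquad s=r^2-\tfrac12,\qquad \tilde s=-r^2-\tfrac12 .
\end{equation}
Thus $r^2=i\alpha_1$ or $i\alpha_2$, and the four values of the residue $r$ of
$M$ correspond to the four families of \cite{mcc}. The \emph{velocity} and the
\emph{frequency} of the pole are
\[
v=X',\qquad \lambda=a'/a=(U+vu)|_{\chi=0}.
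\]
A \emph{regular solution} in a domain of $\C^2$ is a set of single-valued
meromorphic functions $M,u,w,U,W$ which, near each point, come from a solution
$(A,B)$ of (\ref{sys}) that is either holomorphic or has a regular pole.

Let now $A$ be as in the theorem, and let $\Gamma\subset\C^2$ be the curve of
zeros and poles of $M$. A time $t_0$ is \emph{singular} if the line $t=t_0$ is
contained in $\Gamma$. The singular times form a discrete set $E$. Let $\Sigma$
be the union of the polar components of $\Gamma$ other than these lines. A point
of $\Sigma$ is a \emph{collision point} if $\Gamma$ is singular there, or is
tangent there to a line $t=\mathrm{const}$. Collision points also form a discrete
set.

\begin{lemma}
\label{structure}
The function $u$ continues analytically along every path in
$\C^2\setminus\Gamma$. It has at most four branches, with convergent Puiseux
expansions at the smooth points of $\Gamma$. In a bidisc free of singular times
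and of collision points, each branch defines a regular solution.
\end{lemma}

\begin{proof}
Eq.~(\ref{ric}) expresses $u_x$ as a polynomial
${\cal F}=\zeta^{-1}u^2+\cdots$ in $u$. Then (\ref{log}) expresses $u_t$ as a
polynomial ${\cal H}=2(1-\zeta^2)\zeta^{-2}u^3+\cdots$. The coefficients of both
are meromorphic in $\C^2$ and holomorphic off $\Gamma$. Equality of the cross
derivatives reads
\[
0={\cal F}_t+{\cal F}_u{\cal H}-{\cal H}_x-{\cal H}_u{\cal F}
=-2(1-\zeta^2)\zeta^{-3}u^4+\cdots .
\]
This quartic has a constant nonzero leading coefficient. Hence $u$ remains
bounded along any path avoiding $\Gamma$, and the equations $u_x={\cal F}$,
$u_t={\cal H}$ continue it along the whole path. The quartic also bounds the
number of branches, and shows that they grow at most polynomially near $\Gamma$.
This gives the Puiseux expansions.

Consider a piece $x=X(t)$ of $\Gamma$. Expand in powers of $\chi=x-X(t)$, and put
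$v=X'$. The $\chi$-derivative of $U+vu$ is the $t$-derivative of $u$ at fixed
$\chi$. Therefore, in
\begin{equation}
\label{local}
u_\chi+u^2=P(M)+p(U+vu)-pvu ,
\end{equation}
the last two terms have order at least $\min(0,\operatorname{ord}u)$. The same
holds for $w$. There are three cases.
\begin{itemize}
\item[-] If $M$ has a multiple pole, then $u^2\sim(h-2)M^2$ and
$w^2\sim(h+2)M^2$. This contradicts $u+w=O(1/\chi)$.
\item[-] If $M\sim r/\chi$, then $u\sim s/\chi$ and $w\sim\tilde s/\chi$, with
$s+\tilde s=-1$, $s(s-1)=(h-2)r^2$ and $\tilde s(\tilde s-1)=(h+2)r^2$. These
relations are equivalent to (\ref{lead}).
\item[-] If $M$ has no pole, then each of $u,w$ is either bounded or asymptotic
to $1/\chi$. For $u$ we write $s=0$ or $s=1$ accordingly.
\end{itemize}
Suppose that $u$ contains nonintegral powers, the lowest being $u_j\chi^j$. The
term $(j+2s)u_j\chi^{j-1}$ in (\ref{local}) cannot be balanced. It does not
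vanish, because $j$ is real and nonintegral while $s$ is $0$, $1$ or nonreal. So
$u$ is unramified, and $u\,dx+U\,dt-s\,d\chi/\chi$ is holomorphic. Integrating,
and arguing likewise for $B$, we find that $(A,B)$ is holomorphic or of the form
(\ref{pole}).

This covers all points of the bidisc outside a discrete set, at which $M$ is
holomorphic. The complement of that set is simply connected, so $u$ is
single-valued. Finally, $A$ and $B$ extend to that set by Hartogs' theorem.
\end{proof}

\subsection{The expansion around a pole}

Expansions of the Weiss--Tabor--Carnevale type \cite{wtc} are known to converge
in great generality \cite{ks}. We need a uniform version, which we prove with
Nagumo's classical norms. By a compact set of coefficients we mean that $\ell$ is
bounded and that $\beta$ stays in a compact subset of
$\{\beta_1(\beta_1+\beta_5)\ne0\}$.

\begin{lemma}
\label{tube}
The functions $f,g$ in (\ref{pole}) are determined by $r$, $v(t)$ and
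$\lambda(t)$. They do not depend on $t$ if $v$ and $\lambda$ are constant. Given
$K$ and a compact set of coefficients, there is $\delta\in(0,1)$ such that, if
$|v|,|\lambda|\le K$ for $|t|<1$, then $f$ and $g$ are holomorphic and bounded by
$1$ in the tube $|\chi|<\delta$, $|t|<\frac12$. In particular, $M$ has no zero
and no other pole in this tube.
\end{lemma}

\begin{proof}
With $D=\chi\partial_\chi$, the first equation of (\ref{sys}) reads
\begin{equation}
\label{fuchs}
\begin{split}
D^2f&+(2s-1)Df-2s(s-1)(f+g)\\
&=-(Df)^2+s(s-1)\bigl[e^{2(f+g)}-1-2(f+g)\bigr]\\
&\quad+P_1r\chi e^{f+g}+P_0\chi^2-pv\chi(s+Df)+p\chi^2(\lambda+f_t).
\end{split}
\end{equation}
The second is obtained by exchanging $f$ and $g$ and replacing $(s,p,P,\lambda)$
by $(\tilde s,q,Q,-\lambda)$. Write $f=\sum_{n\ge1}f_n(t)\chi^n$, and similarly
for $g$. At order $n$, the right-hand sides involve only earlier coefficients.
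The left-hand sides act on $(f_n,g_n)$ by a matrix $n^2\,\mathrm{Id}+O(n)$ with
determinant
\[
n(n+1)\bigl[(n-2)(n-3)+8\alpha^2\bigr]>0,\qquad r^2=i\alpha .
\]
This proves the first two assertions, and shows that the inverse matrix has norm
at most $C/n^2$.

The norms $\|\phi\|_n=\sup_{|t|<1}(1-|t|)^n|\phi(t)|$ decrease with $n$. They
satisfy $\|\phi\psi\|_{m+n}\le\|\phi\|_m\|\psi\|_n$ and, by Cauchy's inequality,
$\|\phi'\|_{n+1}\le e(n+1)\|\phi\|_n$. Hence the series
$\Phi=\sum n(\|f_n\|_n+\|g_n\|_n)\chi^n$ obeys, coefficient by coefficient,
\[
\Phi\ll C\bigl[(\chi+\chi^2)e^{2\Phi}+e^{2\Phi}-1-2\Phi\bigr],
\]
where $C$ depends only on $K$ and on the compact set. By the implicit function
theorem, the corresponding equality has a holomorphic solution vanishing at
$\chi=0$. By induction on $n$, this solution majorizes $\Phi$.
\end{proof}

We record the first order of (\ref{fuchs}). With $\kappa=f_1+g_1$, it gives
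\begin{gather}
M=\frac r\chi+r\kappa+O(\chi),\qquad u=\frac s\chi+f_1+O(\chi),\qquad
\kappa=-\frac{p+q}{8}\,v+O(\ell),\label{first}\\
f_1=(s-1)\kappa-\frac{pv}2+O(\ell)=(s+1+2\zeta)\kappa+O(\ell).\label{second}
\end{gather}
The terms $O(\ell)$ are constants which do not depend on $v$ or $\lambda$.

\subsection{Growth between the poles}

The next estimate propagates bounds in the $x$ direction. Its proof borrows the
idea of Wiman--Valiron theory \cite{haywv}, that a rapidly growing holomorphic
function resembles an exponential near a point of maximum modulus.

\begin{lemma}
\label{growth}
Fix $\rho_0,\tau>0$ and a compact set of coefficients. There is a constant $C$
with the following property. Let $\rho\ge\rho_0$ and
$d=1-|x|^2/\rho^2-|t|^2/\tau^2$. Let $(A,B)$ be a solution of (\ref{sys}),
holomorphic near the ellipsoid $d\ge0$, with $|A|\le K$ on the part
$|x|\le\rho_0$ of the ellipsoid. Then
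\[
\log(|A|/K)\le C\rho^4/d\qquad\text{for }d>0 .
\]
The same statement holds for $B$.
\end{lemma}

\begin{proof}
Let $\Lambda=\max\,d\log(|A|/K)$, and suppose that $\Lambda/\rho^4\to+\infty$
along a sequence of solutions with convergent coefficients. The maximum is
reached at a point $(x_*,t_*)$ with $d=d_*>0$ and $|x_*|>\rho_0$. Set
\[
k=\frac{2\Lambda\,\overline{x_*}}{\rho^2d_*^2},\qquad
x=x_*+\frac{\xi}{k},\qquad t=t_*+\frac{\eta}{k^2}.
\]
Then $k\to\infty$, and $|k|^{-2}=O(\rho^4d_*^4/\Lambda^2)=o(d_*^2/\Lambda)$. For
bounded $(\xi,\eta)$ we therefore have
\[
d=d_*-\frac{d_*^2}{\Lambda}\bigl(\operatorname{Re}\xi+o(1)\bigr),\qquad
\frac\Lambda d=\frac\Lambda{d_*}+\operatorname{Re}\xi+o(1).
\]
The function $\tilde A=A/A(x_*,t_*)$ thus satisfies
$|\tilde Ae^{-\xi}|\le1+o(1)$ and $\tilde A(0,0)=1$. By Montel's theorem and the
maximum principle, $\tilde A\to e^\xi$ locally uniformly in $\C^2$. It follows that
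\[
P(M)/k^2=(\tilde A_{\xi\xi}-p\tilde A_\eta)/\tilde A\to1 .
\]
Along a subsequence, $M/k$ then tends to a constant $m$ with $(h-2)m^2=1$. The
function $M/(k\tilde A)$ is a constant multiple of $B$, and it tends to
$me^{-\xi}$. The equation for $B$ now gives $(h+2)m^2=1$, which is a
contradiction. The roles of $A$ and $B$ can be exchanged.
\end{proof}

\subsection{Computational aspects}

The rescalings of Section 3 lead to two problems for the pure system, both of
which reduce to algebra. The first concerns uniform propagation with complex
constants $v$ and $\lambda$. In that case $M,u,w$ depend only on $\xi=x-vt$, and
$U=\lambda-vu$, $W=-\lambda-vw$. With
\[
\hat u=u+\frac{pv}{2},\qquad \hat w=w+\frac{qv}{2},\qquad
\kappa=-\frac{p+q}{8}\,v ,
\]
Eqs.~(\ref{log}) become
\begin{equation}
\label{ode}
\begin{gathered}
\hat u'+\hat u^2=(h-2)M^2+G,\qquad \hat w'+\hat w^2=(h+2)M^2+\tilde G,\\
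M'/M=\hat u+\hat w+4\kappa .
\end{gathered}
\end{equation}
The constants $G=p\lambda+p^2v^2/4$ and $\tilde G=-q\lambda+q^2v^2/4$ satisfy
\begin{equation}
\label{line}
(1-\zeta)G+(1+\zeta)\tilde G=8(1-\zeta^2)\kappa^2 .
\end{equation}

\begin{lemma}
\label{liouville}
Let $\beta$ be generic. If (\ref{ode}) has a solution meromorphic in $\C$ in
which $M$ has a pole, then $v=\lambda=0$.
\end{lemma}

\begin{proof}
\emph{Functional form.} This step follows \cite{erem,cn}. We include it because
$v$ and $\lambda$ are complex here. By the local analysis in
Lemma~\ref{structure}, the poles of $M$ are regular, and the other poles of $u$
and $w$ are simple, have residue $1$ and lie at zeros of $M$. By
Lemma~\ref{tube}, two poles of $M$ with the same residue differ by a period of
$(M,u,w)$. Modulo periods, $M$ therefore has $N\le4$ poles, with distinct
residues $r_j$.

Let $[\phi]$ denote the sum of the residues of $\phi$ modulo periods, and put
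\[
S_n=\sum_j r_j^n,\qquad \sigma=[u],\qquad \tilde\sigma=[w].
\]
These numbers lie in $\F$. Moreover $\sigma\in S_2-N/2+\mathbb{Z}$ and
$\tilde\sigma\in-S_2-N/2+\mathbb{Z}$. By (G1), $S_2$ is purely imaginary and
nonzero, so $\sigma\tilde\sigma\neq0$. In particular $u$ is not elliptic, and the
group of periods is either trivial or of the form $(2\pi i/k)\mathbb{Z}$.

Eliminating $M^2$ and $\hat w$ from (\ref{ode}), with $L=M'/M$, we get
\[
4\hat u^2+2h\hat u'+2(h-2)(L-4\kappa)\hat u
=(h-2)\bigl(L'+(L-4\kappa)^2\bigr)+\mathrm{const}.
\]
Together with the first equation of (\ref{ode}), this yields
\begin{equation}
\label{clunie}
|M|+|\hat u|\le C\bigl(1+|\hat u'/\hat u|+|M'/M|+|M''/M|\bigr).
\end{equation}
In the notation of Nevanlinna theory \cite{hay}, let
${\cal T}=T(\rho,M)+T(\rho,\hat u)$. We have
$N(\rho,\hat u)\le2T(\rho,M)+O(1)$. The lemma on the logarithmic derivative,
applied to (\ref{clunie}), then gives
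${\cal T}\le3N(\rho,M)+O(\log(\rho{\cal T}))$ for $\rho$ outside a set of finite
measure.

If there is no period, then ${\cal T}=O(\log\rho)$ and the solution is rational.
Otherwise ${\cal T}=O(\rho)$, so $M$ and $\hat u$ take each value finitely often
in a period strip. By Picard's theorem they are rational in $e^{k\xi}$.

\emph{Residue relations.} In the periodic case, let $\phi_+$ and $\phi_-$ be the
limits of $\phi$ as $e^{k\xi}\to\infty$ and $e^{k\xi}\to0$. In the rational case,
put $k=0$ and $\phi_\pm=\phi(\infty)$. By (\ref{clunie}), these limits are finite
for $M,\hat u,\hat w$. With $\langle\phi\rangle=(\phi_++\phi_-)/2$, the residue
theorem gives in both cases
\[
\phi_\pm=\langle\phi\rangle\pm\tfrac k2[\phi],\qquad
[\phi\psi]=\langle\phi\rangle[\psi]+[\phi]\langle\psi\rangle .
\]
By (\ref{first}) and (\ref{second}), $M^2$ and $M\hat u$ have residues
$2\kappa r_j^2$ and $2\kappa(r_j^3-r_j)$ at the poles of $M$. They have no other
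poles. Taking also the residues of the first two equations of (\ref{ode}), we
obtain
\begin{gather}
S_1\langle M\rangle=\kappa S_2,\qquad
\sigma\langle\hat u\rangle=(h-2)\kappa S_2,\qquad
\tilde\sigma\langle\hat w\rangle=(h+2)\kappa S_2,\label{res1}\\
\sigma\langle M\rangle+S_1\langle\hat u\rangle=2\kappa(S_3-S_1).\label{res2}
\end{gather}
Hence $\langle\hat u\rangle$, $\langle\hat w\rangle$ and $\langle M\rangle$
belong to $\kappa\F$.

Suppose that $\kappa$ and $k$ are linearly independent over $\F$. Then
$S_1\neq0$ by (\ref{res1}), and so $M_\pm\ne0$. Thus $L_\pm=0$, which means that
$\tilde\sigma=-\sigma$ and
$\langle\hat u\rangle+\langle\hat w\rangle=-4\kappa$. By (\ref{res1}) this forces
$\sigma=S_2$, so $N$ is even. Since $S_1\neq0$, we must have $N=2$ and
$r_1^2\neq r_2^2$. Then
\[
S_2=h,\quad r_1^2r_2^2=\tfrac34,\quad S_1^2=h+2r_1r_2,\quad S_3=S_1(h-r_1r_2).
\]
Eq.~(\ref{res2}) now requires $S_2^2+hS_1^2-2S_1S_3$ to vanish. But this quantity
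equals $4r_1^2r_2^2=3$.

So $\kappa$ and $k$ are linearly dependent over $\F$. Since
$G=\hat u_+^2-(h-2)M_+^2$ and $\tilde G=\hat w_+^2-(h+2)M_+^2$, the vector
$(G,\tilde G,\kappa^2)$ is a complex multiple of a vector of $\F^3$. By (G2), the
numbers $1-\zeta$, $1+\zeta$, $1-\zeta^2$ are linearly independent over $\F$.
Eq.~(\ref{line}) therefore gives $G=\tilde G=\kappa=0$, that is, $v=\lambda=0$.
\end{proof}

The second problem describes the shape of a collision. Eq.~(\ref{st1}) below is a
weighted form of the Stieltjes relations for the zeros of Hermite polynomials
(see \cite{ves}).

\begin{lemma}
\label{stieltjes}
Let $\beta$ be generic, let $N\ge2$, and let $(r_j,s_j)$, $1\le j\le N$, satisfy
(\ref{lead}). There do not exist distinct points $\xi_1,\dots,\xi_N$ and a finite,
possibly empty, list $(\eta_l)$ of zeros of $\sum_jr_j/(\xi-\xi_j)$ such that, for
every $j$,
\begin{align}
r_j\xi_j&=\sum_{k\ne j}\frac{r_k}{\xi_j-\xi_k},\label{st1}\\
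(s_j+1+2\zeta)\xi_j&=\sum_{k\ne j}\frac{s_k}{\xi_j-\xi_k}
+\sum_l\frac1{\xi_j-\eta_l}.\label{st2}
\end{align}
\end{lemma}

\begin{proof}
We first show that the solutions of (\ref{st1}) form a bounded set. Link two
points when their distance is at most $1$, and let $J$ be a connected cluster.
Multiplying (\ref{st1}) by $r_j$ and summing over $J$, we find
\[
\sum_{j\in J}r_j^2\xi_j=\sum_{j\in J,\ k\notin J}\frac{r_jr_k}{\xi_j-\xi_k}.
\]
The right-hand side is bounded, the cluster has diameter at most $N$, and
$\sum_Jr_j^2\neq0$ by (G1). So the $\xi_j$ are bounded.

The solution set of (\ref{st1}) is constructible and defined over $\F$. By
elimination, its projection on each coordinate axis is either a finite subset of
$\F$ or a cofinite subset of $\C$. Boundedness excludes the second possibility.
Hence all the $\xi_j$ lie in $\F$, and so do the $\eta_l$. At least one $\xi_j$
is nonzero, and (\ref{st2}) then gives $\zeta\in\F$, contrary to (G2).
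\end{proof}

\section{Results}

We fix a generic pair $\beta^*$ and prove the conclusion of the theorem for all
$\beta$ in a neighborhood of $\beta^*$. The set $\Omega$ is the union of these
neighborhoods.

\subsection{Velocity of the poles}

At a regular pole, put $\mu=|v|+|\lambda|^{1/2}$.

\begin{prop}
\label{bound}
There are a compact neighborhood ${\cal N}$ of $\beta^*$ and a constant $C$ with
the following property. If $\beta\in{\cal N}$, and a regular solution in the
bidisc $|x-x_0|<\rho$, $|t-t_0|<\rho^2$ has a pole at $(x_0,t_0)$, then
\[
\mu(x_0,t_0)\le C(\ell+1/\rho).
\]
\end{prop}

\begin{proof}
We use the doubling argument by which Pol\'a\v cik, Quittner and Souplet
\cite{pqs} derive universal estimates from Liouville theorems. Here it is applied
on the set of poles. If the statement is false, there are regular solutions with
$\beta^{(n)}\to\beta^*$ and $\mu(x_0,t_0)>4n(\ell+1/\rho)$.

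\emph{Choice of the scale.} We use the distance $\max(|x-x'|,|t-t'|^{1/2})$ and
start at the central pole. Whenever a pole within distance $n/\mu$ of the current
one has a value of $\mu$ more than twice as large, we move to it. The total
distance covered is less than $\rho/2$. The process stops, since $\mu$ is bounded
on compact sets of poles. We take the last pole as origin and rescale by its
value of $\mu$. This gives regular solutions in $|x|<n$, $|t|<n^2$ such that
\[
\ell\to0,\qquad \mu(0,0)=1,\qquad \mu\le2\ \text{ at every pole}.
\]

\emph{Limit near the poles.} The set of poles is closed, and is locally a graph
$x=X(t)$ with $|X'|\le2$. Each such graph can be continued as long as it stays in
the domain. The one through the origin is thus defined for $|t|<n/2$. Along a
subsequence, its velocity and frequency converge to bounded entire functions.
These are constants $v,\lambda$, and $|v|+|\lambda|^{1/2}=1$.

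Every pole with $t=0$ and $|x|<n-4$ has a tube as in Lemma~\ref{tube}, so these
poles are $\delta$-separated. Along a further subsequence they converge to a
discrete set ${\cal P}\subset\C$, and $r,X,\lambda,f,g$ converge in each tube. We
normalize $a(0)=1$ at the central pole. By Lemma~\ref{tube}, the limit in the
central tube is a solution of (\ref{ode}).

\emph{Limit away from the poles.} Take a path in $\C\setminus{\cal P}$ which
starts in the central tube, and let $2\rho_1$ be its distance from ${\cal P}$.
Continue the solutions $A_n,B_n$ along this path at $t=0$. Poles have speed at
most $2$. Hence, for small $\tau$ and large $n$, no pole comes within $\rho_1$ of
the path for $|t|\le\tau$.

Suppose that $A_n,B_n$ are uniformly bounded near $(x_1,0)$, with $x_1$ on the
path. Lemma~\ref{growth}, centered at that point and with $\rho_0,\tau$ small,
bounds them uniformly near every $(x,0)$ with $|x-x_1|<\rho_1$. In finitely many
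steps we obtain bounds near the whole path. By Vitali's theorem, $A_n$ and $B_n$
converge there.

The single-valued functions $M$, $Mu=A_xB$ and $Mw=AB_x$, taken at $t=0$,
therefore converge locally uniformly in $\C\setminus{\cal P}$. By the convergence
in the tubes, their limits have poles at the points of ${\cal P}$. We have
obtained a solution of (\ref{ode}) at $\beta^*$ which is meromorphic in $\C$, has
a pole, and has $(v,\lambda)\ne(0,0)$. This contradicts Lemma~\ref{liouville}.
\end{proof}

\subsection{Collisions}

\begin{prop}
\label{nocoll}
For $\beta$ close enough to $\beta^*$, no solution whose intensity is meromorphic
in $\C^2$ has a collision point.
\end{prop}

\begin{proof}
Let $\beta\in{\cal N}$, and let the origin be a collision point. Choose $\rho$ so
small that the set $0<|x|\le\rho$, $t=0$ meets no component of $\Gamma$, except
possibly the line $t=0$. For small $t\neq0$, the disc $|x|<\rho$ contains
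$N\ge1$ regular poles $X_j(t)$. These poles and the zeros of $M$ in the disc are
Puiseux series in $t$ which tend to $0$.

Proposition~\ref{bound}, applied in bidiscs of radius $|t|^{1/2}$, gives
$\mu\le2C|t|^{-1/2}$ at these poles for small $t$. We integrate the bound on
$X_j'$, and apply Lemma~\ref{tube} after rescaling. This gives
\begin{equation}
\label{sep}
|X_j|\le4C|t|^{1/2},\qquad |X_j-Y|\ge\delta_1|t|^{1/2}
\end{equation}
for every other pole or zero $Y$ of $M$, where $\delta_1>0$ depends only on
${\cal N}$. Consequently $N\le N_0$, with $N_0$ depending only on ${\cal N}$. We
now fix a branch of $u$, let $t\to0^+$, and distinguish two cases.

\medskip
\noindent{\bf First subcase: $0\notin E$.} The functions $M$ and $u$ stay bounded
on the circle $|x|=\rho$. Inside it,
\begin{equation}
\label{partial}
M=\sum_j\frac{r_j}{x-X_j}+O(1),\qquad
u=\sum_j\frac{s_j}{x-X_j}+\sum_l\frac1{x-Y_l}+O(1),
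\end{equation}
where the $Y_l$ are the zeros of $A$. If $N=1$, then $X_1$ is holomorphic and
$(x-X_1)M$ does not vanish near the origin, which is then not a collision point.
So $N\geq2$.

Define $\Delta$ by $\Delta^2=-16t/(p+q)$. By (\ref{sep}), the ratios $X_j/\Delta$
have distinct finite limits $\xi_j$, and
$\Delta\,M(\Delta\xi,t)\to\sum_jr_j/(\xi-\xi_j)$. Each $Y_l/\Delta$ tends either
to infinity or to a zero $\eta_l$ of this function. By Hurwitz's theorem, at most
$N-1$ of these limits are finite.

Since $X_j$ is a Puiseux series, $X_j'=\xi_j\Delta/(2t)+o(1/\Delta)$. By
(\ref{first}) and (\ref{second}), at the $j$-th pole
\[
\Delta\,\kappa\to\xi_j,\qquad \Delta\,f_1\to(s_j+1+2\zeta)\xi_j .
\]
Computing the same two limits from (\ref{partial}) gives exactly the relations
(\ref{st1}) and (\ref{st2}).

\medskip
\noindent{\bf Second subcase: $0\in E$.} For $0<|x|\le\rho$ we have
$M=t^{-k}(m(x)+O(t))$, where $k\neq0$ is an integer and $m$ does not vanish.
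There $u$ is a Puiseux series in $t$. If $k<0$, then (\ref{ric}) shows that $u$
has order $-\frac12$. Then $U_x$ has order at least $-1$ while $u_t$ has order
$-\frac32$, which is impossible. So $k\ge1$.

With a suitable choice of the sign of $\gamma$, Eqs.~(\ref{ric}) and (\ref{log})
give
\begin{equation}
\label{large}
u\sim\gamma M,\qquad U\sim2(1-\zeta^2)M^2 .
\end{equation}
The terms of order $t^{-2k}$ in $U_x=u_t$ show that
\[
m'=0\quad\text{if }k\ge2,\qquad
m'=-\frac{\gamma}{4(1-\zeta^2)}\quad\text{if }k=1 .
\]
We now solve (\ref{ric}) for $u^2-\gamma^2M^2$ and divide by $u+\gamma M$. In
both cases,
\[
u-\gamma M\ \to\ \Bigl(\frac12+\zeta+\frac{1-\zeta^2}{\gamma^2}\Bigr)\frac{m'}m
+\frac{\Pi_1}{2\gamma}
\]
uniformly on $|x|=\rho$.

Since $m$ is affine, the argument principle shows that $M$ has at most $N+1$
zeros in the disc. The sum of the residues of $u$ in the disc is thus
$\sigma=\sum_js_j+Z$, for an integer $0\le Z\le N+1$. That of $M$ is
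$S_1=\sum_jr_j$. We integrate the last limit over the circle and use
$2\zeta=\gamma^2-h$. According as $m(0)\ne0$ or $m(0)=0$, we find
\begin{equation}
\label{gam}
S_1\gamma=\sigma\qquad\text{or}\qquad
\gamma^4+4S_1\gamma^3+(2-4\sigma)\gamma^2+4-h^2=0 .
\end{equation}

\medskip
Suppose finally that collision points occur for a sequence
$\beta^{(n)}\to\beta^*$. Since $N\le N_0$, we may assume that the subcase and all
the integers involved are fixed, and that the $r_j$ and $\gamma$ converge.

In the first subcase, (\ref{sep}) keeps the $\xi_j$ bounded, and uniformly away
from each other and from the $\eta_l$. We extract limits and discard the $\eta_l$
which tend to infinity. The result is a solution of (\ref{st1})--(\ref{st2}) at
$\beta^*$, contrary to Lemma~\ref{stieltjes}.

In the second subcase, one of the relations (\ref{gam}) holds at $\beta^*$. There
$S_1$ and $\sigma$ lie in $\F$, and $\sigma\neq0$ by (G1). Either relation gives
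$\gamma\in\F$, contrary to (G2).
\end{proof}

\subsection{Uniform propagation}

We can now prove the theorem. Let $\beta\in{\cal N}$ be as in
Proposition~\ref{nocoll}. We assume $\Sigma\neq\emptyset$; the other case is
treated in the Appendix.

We first show that $E$ is empty. If it is not, take a pole at a time
$t_1\notin E$, and let $t_0$ be a singular time nearest to $t_1$. Along the
segment from $t_1$ to $t_0$, Proposition~\ref{bound} gives
\[
|X'(t)|\le C\bigl(\ell+|t-t_0|^{-1/2}\bigr).
\]
The pole can therefore be followed along the segment, and it has a finite limit
at $t_0$. So $\Sigma$ meets the line $t=t_0$. The intersection is a collision
point, which is excluded.

By Lemma~\ref{structure}, the solution is then regular in all of $\C^2$. Letting
$\rho\to\infty$ in Proposition~\ref{bound}, we find $\mu\le C\ell$ at every pole.
A given pole thus extends to an entire function $X(t)$, whose velocity $v$ and
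frequency $\lambda$ are entire and bounded. By Liouville's theorem they are
constant. By Lemma~\ref{tube}, $f$ and $g$ depend only on $\chi$, so that
\[
U+vu=\lambda,\qquad M_t+vM_x=0
\]
near the pole, and hence everywhere.

On the original rectangle $M/\nu$ is real, and $M_x\not\equiv0$ because
$\Sigma\ne\emptyset$. Hence $v$ is real. Then
$0=(\partial_t+v\partial_x)|A|^2=2\operatorname{Re}\lambda\;|A|^2$, so
$\lambda=-i\omega$ with $\omega$ real. The equation $A_t+vA_x=-i\omega A$
integrates to (\ref{tw}). \qed

\subsection{Pulses, fronts, sources and sinks}

The classification of \cite[Theorem 1, Table 1 and Section 5]{cmnw} can now be
applied to the PDE. It states that, for $\varepsilon\I\neq0$, the waves
(\ref{tw}) with a nonconstant meromorphic intensity form seven families. Four of
them occur only when the ratio $z=\R/\I$, which is $-e_r/e_i$ in that paper, is a
root of
\begin{equation}
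\label{sporadic}
z\,(4z^2-9)\,(456976z^6+323512z^4-81327z^2+1089)=0 .
\end{equation}
The other three are those of \cite{mcc}. Up to a shift of $\xi$, they are the
fronts
\[
A=A_0\,e^{-i\omega t+i\alpha\theta_0\xi}\,[\cosh k\xi]^{i\alpha}\,
[k(\tanh k\xi\pm1)]^{1/2},
\]
and the pulses ($r_0=0$) and sources or sinks ($r_0\neq0$)
\[
A=A_0\,e^{-i\omega t+i\alpha\theta_0\xi}\,[\cosh k\xi+\cosh ka]^{i\alpha}
\Bigl[r_0+\frac{k\sinh ka}{\cosh k\xi+\cosh ka}\Bigr]^{1/2}.
\]
Each family is understood to include its periodic and singular members and its
limiting forms.

\begin{corollary}
Let $\beta\in\Omega$ and $\varepsilon\ne0$, and suppose that $\R/\I$ is not a
root of (\ref{sporadic}). Every solution of Eq.~(\ref{cgl5}) whose intensity is
meromorphic in $\C^2$ is zero, a plane wave, or a member of one of these three
families.
\end{corollary}

\section{Conclusion}

For $\beta\in\Omega$, uniform propagation follows from the meromorphy of the
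intensity. Enlarging the Ansatz of \cite{mcc} to any number of entire functions
of $x$ and $t$ therefore produces no time-dependent profile, as long as $|A|^2$
remains a quotient of entire functions. This rules out exact collisions and
pulsating structures whose intensity is a ratio of polynomials, of sums of
exponentials, or of theta functions.

The result has two limits. First, meromorphy in $t$ cannot simply be dropped: the
spatially uniform solutions with varying modulus are entire in $x$, and are not
of the form (\ref{tw}). Second, the complement of $\Omega$ is closed and lies on
countably many algebraic curves, but we have not determined it explicitly. Some
restriction is inherent in the method. On the curve
$1-4\alpha^2+4\alpha\beta_1=0$, the pure system has pulses of arbitrary width
(compare \cite{aas}), and Proposition~\ref{bound} fails. Any time-dependent
profile with a meromorphic intensity must be sought outside $\Omega$, or in the
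degenerate cases $b_1b_5c_1\I=0$.

\section*{Appendix}

It remains to consider $\Sigma=\emptyset$. We show that $A$ is then a plane wave.
Genericity is not needed here.

Take as origin a point of the rectangle outside $\Gamma$. Choose $\tau$ such that
the disc $|t|\le4\tau$ contains no singular time and no zero of $M(0,t)$. By
Lemma~\ref{structure}, $A$ and $B$ are holomorphic for $x\in\C$, $|t|\le4\tau$.
Lemma~\ref{growth}, with semi-axes $4\rho$ and $4\tau$, gives
\begin{equation}
\label{order}
\log|A|\le C\rho^4\qquad\text{for }|x|\le2\rho,\ |t|\le2\tau,\ \rho\ge1 .
\end{equation}

\subsection*{The intensity is a polynomial in $x$}

We use a local form of the lemma on the logarithmic derivative. Let $\phi$ be
holomorphic in $|z|\le2$ with $\phi(0)\ne0$, and let
$H=\log(\max|\phi|/|\phi(0)|)$. By the Poisson--Jensen formula, $\phi'/\phi$ is,
for $|z|\le\frac54$, a sum of $O(H)$ terms $1/(z-z_j)$ and of a holomorphic
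function of size $O(H)$. For $n=1,2$, the mean of $|\phi^{(n)}/\phi|^{1/4}$ on
the unit circle is therefore $O(1+H)$. By concavity, the mean of
$\log^+|\phi^{(n)}/\phi|$ is $O(\log(2+H))$.

We apply this on the torus $|x|=\rho$, $|t|=\tau$. In the variable $x$,
Eq.~(\ref{order}) gives $H=O(\rho^4)$ uniformly in $t$. In the variable $t$, the
mean of $H$ over $|x|=\rho$ is $O(\rho^4)$, because the mean of $\log|A(x,0)|$ is
at least $\log|A(0,0)|$. Since
\[
P(M)=\frac{A_{xx}}A-p\,\frac{A_t}A ,
\]
another use of concavity shows that the mean of $\log^+|M|$ on the torus is
$O(\log\rho)$. As $\log^+|M|$ is subharmonic in each variable, it is
$O(\log\rho)$ for $|x|\le\rho/2$, $|t|\le\tau/2$. Hence $M$ is a polynomial in
$x$, of some degree $n$, with coefficients holomorphic in $t$.

\subsection*{The intensity is constant}

For small real $t$, the relation $B=\nu A^*$ extends to the whole real axis. So
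$M/\nu\ge0$ there, and $n$ is even. As a function of $x$, $A$ has finitely many
zeros and order at most $4$. By Hadamard's theorem, $u$ is rational in $x$, of
bounded degree.

If $n\ge2$, then (\ref{ric}) and (\ref{log}) give (\ref{large}) as $x\to\infty$.
In that case $U_x$ has degree $2n-1$ at infinity, while $u_t$ has degree at most
$n$. This is impossible, so $n=0$.

Now $u$ is a polynomial in $x$, and $u^2-\zeta u_x$ is independent of $x$ by
(\ref{ric}). Hence $u$ and $U$ are independent of $x$, and $u_t=U_x=0$.
Eq.~(\ref{ric}) reduces to
\[
M_t=2M\,(u^2-\gamma^2M^2-\Pi_1M-\Pi_0),
\]
with $u$ constant and $M(t)$ meromorphic in $\C$. A pole of order $k$ would
require $k+1=3k$, so $M$ is entire. The equation then gives
$2T(\rho,M)\le m(\rho,M'/M)+O(1)$, which forces $M$ to be a polynomial. Comparing
degrees shows that $M$ is constant. Then $U$ is constant too, and $A$ is
proportional to $e^{ux+Ut}$. Having constant modulus, it is a plane wave. \qed

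\end{document}
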